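\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pole}{pole}
\DeclareMathOperator{\lead}{lead}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\rk}{rk}
\newcommand{\ba}{\mathbf a}
\newcommand{\bt}{\mathbf t}
\newcommand{\bs}{\mathbf s}
\newcommand{\ii}{\mathbf i}
\newcommand{\br}{\mathbf r}
\newcommand{\tL}{\widetilde\Lambda}
\newcommand{\hR}{\widehat R}
\newcommand{\hp}{\widehat\psi}
\newcommand{\C}{\mathbb C}

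\title{Crystals and R-matrices for arbitrary simple modules\\ over quiver Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a formula for the degree of the R-matrix between any two simple modules over a symmetric quiver Hecke algebra, in any characteristic. Neither module is assumed real. The formula uses only the action of the dots on one module and the position of the other in the crystal $B(\infty)$. It also locates in the crystal a composition factor of the image of the R-matrix. When one module corresponds to the general representation of an acyclic quiver and the other is arbitrary, we identify the degree with a generic Hom dimension over the preprojective algebra, and the composition factor with the generic extension.
\end{abstract}

\section{Introduction}

Lauda and Vazirani \cite{LV} showed that the simple modules over the algebras $R(\nu)$ of \cite{KL,Ro} form the crystal $B(\infty)$. Their proof rests on a study of the convolution $M\circ L(i)$ of a simple module with a one-strand module. Its head is $\tilde f_iM$, and it is simple exactly when the integer
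\begin{equation}\label{jump}
 \mathrm{jump}_i(M)=\varepsilon_i(M)+\varepsilon_i^\vee(M)+\mathrm{wt}_i(M)
\end{equation}
vanishes. One would like similar control of $M\circ N$ for every simple $N$.

In symmetric type, Kang, Kashiwara and Kim \cite{KKK} constructed a nonzero homomorphism $\br_{M,N}\colon M\circ N\to N\circ M$, the R-matrix. Its degree is recorded by an integer $\tL(M,N)$, and a symmetrization $\mathfrak d(M,N)$ of this integer plays the role of the jump \cite{KKKO2}. If one of the modules is \emph{real}, meaning that its convolution square is simple, then the image of $\br_{M,N}$ is the simple head of $M\circ N$ \cite{KKKO1}. For modules attached to cluster monomials, the degrees can be computed by cluster methods \cite{KK,CFM}. Much less is known when neither module is real.

Geometry suggests an answer. The irreducible components of Lusztig's nilpotent varieties also form the crystal $B(\infty)$ \cite{KS}, so each component $C$ labels a simple module $L(C)$. Aizenbud and Lapid \cite{AL} showed that the generic extensions of two components fill out a third one, $D*C$. In type $A$, Lapid and M\'inguez \cite{LM} conjectured, following Geiss and Schr\"oer, that the generic extension labels a subquotient of the product, and perhaps a constituent of its head. For results with a rigid factor see \cite{LM,LM2}, and for an approach through characteristic cycles see \cite{Dr}.

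Our first result applies to all pairs of simple modules. Let $\bt=(t_1,t_2,\dots)$ be the string parameters of $N$ along a sequence $i_1,i_2,\dots$ of vertices, and put
\begin{equation}\label{ck}
 c_k=t_k+\sum_{l>k}(\alpha_{i_k},\alpha_{i_l})\,t_l .
\end{equation}
On the word space of $M$ for the word $\cdots i_2^{a_2}i_1^{a_1}$, consider the operator
\begin{equation}\label{S}
 S_\ba(z)=\prod_k\ \prod_{p\ \text{in the block}\ i_k^{a_k}}(z+x_p)^{-c_k}.
\end{equation}
It is a Laurent polynomial in $z$, since the dots $x_p$ are nilpotent. Theorem~\ref{A} states that
\[
 \tL(M,N)=\max_\ba\ \bigl(\text{order of the pole of $S_\ba(z)$ at $z=0$}\bigr).
\]
Moreover, if $\ba$ is the lexicographically largest maximizer, then $\ba+\bt$ is the string of a composition factor of $\im\br_{M,N}$. For $N=L(i)$ one recovers $\tilde f_iM$ and the right side of \eqref{jump}.

Our second result evaluates this formula. Every acyclic orientation of the Dynkin diagram and every dimension vector give a component, namely the space of representations of that quiver. We call these components \emph{linear}. Outside finite type they need not contain a dense orbit, and their simple modules need not be real. Theorem~\ref{B} states that if one of $C,D$ is linear and the other is arbitrary, then
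\[
 \tL(L(C),L(D))=\hom(C,D),\qquad \mathfrak d(L(C),L(D))=\ext^1(C,D),
\]
and $L(D*C)$ occurs exactly once in the image of the R-matrix. This holds in every symmetric Kac--Moody type and every characteristic. It establishes the subquotient form of the Lapid--M\'inguez prediction for these pairs.

Theorem~\ref{B} falls short of the full prediction. We do not identify the formula with generic Hom when neither component is linear, and we do not claim that $L(D*C)$ is a quotient of the product when neither module is real.

Several ingredients come from elsewhere. The linear forms \eqref{ck} are those of the Kashiwara embedding \cite{NZ}. That a diagonal operator should govern the poles of an R-matrix is familiar from Baxter polynomiality for quantum affine algebras \cite{FH}. The Chern class and dimension arguments of Section~\ref{sec-lin} are modelled on the work of Schofield and Crawley-Boevey on general representations \cite{Sch,CB1}.

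The paper is organized as follows. Sections~\ref{sec-conv} and \ref{sec-crys} collect background on convolution and on crystals. Section~\ref{sec-R} studies the R-matrix under restriction, and Section~\ref{sec-lin} studies the linear components. The main theorems are assembled in Section~\ref{sec-main}.

\subsection{Quiver Hecke algebras}

Fix a symmetric Cartan datum on a finite set $I$, with $(\alpha_i,\alpha_i)=2$ and $(\alpha_i,\alpha_j)=-a_{ij}\le0$ for $i\neq j$. Let $\Bbbk$ be an algebraically closed field. Put $Q_{ii}=0$. For $i\ne j$, let $Q_{ij}(u,v)=Q_{ji}(v,u)$ be a nonzero scalar multiple of $(u-v)^{a_{ij}}$.

The algebra $R(\nu)$ is generated by orthogonal idempotents $1_\ii$, indexed by the words of weight $\nu$, commuting dots $x_r$, and crossings $\psi_r$. They satisfy the relations of \cite{KL,Ro}, with the sign conventions
\begin{align*}
 \psi_r^21_\ii&=Q_{i_ri_{r+1}}(x_r,x_{r+1})1_\ii,\\
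 (\psi_rx_r-x_{r+1}\psi_r)1_\ii&=(x_r\psi_r-\psi_rx_{r+1})1_\ii=\delta_{i_r,i_{r+1}}1_\ii,\\
 (\psi_r\psi_{r+1}\psi_r-\psi_{r+1}\psi_r\psi_{r+1})1_\ii&=\delta_{i_r,i_{r+2}}
 \frac{Q_{i_ri_{r+1}}(x_r,x_{r+1})-Q_{i_ri_{r+1}}(x_{r+2},x_{r+1})}{x_r-x_{r+2}}\,1_\ii .
\end{align*}
Modules are graded and finite dimensional unless a parameter $z$ is present, and grading shifts are suppressed. Polynomials that are symmetric in the dots of each colour are central, so those without constant term kill every simple module. Simple modules are self-dual. The simple $R(n\alpha_i)$-module $L(i^n)$ is the coinvariant algebra of $S_n$, with the dots acting by multiplication.

\section{Convolution and R-matrices}\label{sec-conv}

\subsection{Restriction}

Write $M\circ N$ for the module induced from $M\boxtimes N$. It is also the module coinduced from $N\boxtimes M$ \cite[Theorem 2.2]{LV}.

Fix $i\in I$. Let $\Delta_nM$ be the restriction of an $R(\nu)$-module $M$ to $R(\nu-n\alpha_i)\otimes R(n\alpha_i)$, and let $e_i^nM$ be the same space as a module over the first factor. For $M\neq0$, let $\varepsilon_i(M)$ be the largest $n$ with $e_i^nM\ne0$. If $N$ is simple and $t=\varepsilon_i(N)$, then by \cite[\S3.2]{KL}
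\begin{equation}\label{max}
 \Delta_tN\cong \overline N\boxtimes L(i^t),\qquad \overline N=\tilde e_i^{\,t}N\ \text{simple},\qquad e_i\overline N=0 .
\end{equation}

For such $N$ and any $X$, the Mackey filtration \cite[\S2.6]{KL} of $\Delta_{a+t}(X\circ N)$ has subquotients
\[
 \Delta_{a+t-b}X\star\Delta_bN,\qquad 0\le b\le t,
\]
where $\star$ means convolution in both tensor factors. The term with $b=t$ is a submodule. Likewise $\Delta_{a+t}(N\circ X)$ has subquotients $\Delta_bN\star\Delta_{a+t-b}X$, and here the term with $b=t$ is a quotient. Each subquotient is generated by applying to $X\boxtimes N$, or $N\boxtimes X$, the product of crossings that exchanges the two middle groups of strands.

A homomorphism $f\colon X\circ N\to N\circ X$ therefore has, for each $a\geq0$, a \emph{corner}
\[
 f^{(a)}\colon\ \Delta_aX\star\Delta_tN\hookrightarrow\Delta_{a+t}(X\circ N)\xrightarrow{\ f\ }\Delta_{a+t}(N\circ X)\twoheadrightarrow\Delta_tN\star\Delta_aX .
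\]

\subsection{The R-matrix}

Define $\varphi_r1_\ii=(\psi_r(x_r-x_{r+1})-1)1_\ii$ if $i_r=i_{r+1}$, and $\varphi_r1_\ii=\psi_r1_\ii$ otherwise. On equal colours $\varphi_r^2=1$. By \cite[\S1.3]{KKK}, if $w$ exchanges the two blocks of strands, then $u\otimes v\mapsto\varphi_w(v\otimes u)$ defines a homomorphism $X\circ Y\to Y\circ X$ for any modules $X,Y$.

Let $M_z$ be $M\otimes\Bbbk[z]$ with each $x_r$ acting as $x_r+z$. After $z$ is inverted, $M_z\circ N$ and $N\circ M_z$ split into generalized eigenspaces on which each dot has eigenvalue $z$ or $0$. Where $x_r$ and $x_{r+1}$ have different eigenvalues, define
\[
 \hp_r=\varphi_r(x_r-x_{r+1})^{-1}\ \text{ on equal colours},\qquad \hp_r=\psi_r\ \text{ on distinct colours}.
\]
Dots slide through $\hp_r$ without correction. Up to a nonzero scalar depending only on the two colours,
\begin{equation}\label{square}
 \hp_r^{\,2}1_\ii=(x_r-x_{r+1})^{-(\alpha_{i_r},\alpha_{i_{r+1}})}1_\ii .
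\end{equation}
Let $M,N$ have weights $\beta,\gamma$. We obtain a homomorphism
\[
 \hR_{M,N}\colon (M_z\circ N)[z^{-1}]\to(N\circ M_z)[z^{-1}],\qquad u\otimes v\mapsto\hp_w(v\otimes u),
\]
because $\hp_w$ and $\varphi_w$ differ by a central element of $R(\gamma)\otimes R(\beta)$ that acts invertibly. For simple $M,N$ this element acts as $\pm z^{\sum\beta_i\gamma_i}$.

For a nonzero matrix $F$ over $\Bbbk[z^{\pm1}]$, let $\pole F$ be the least integer $n$ such that $z^nF$ is regular at $0$, and put $\lead F=(z^nF)|_{z=0}$. Set $\pole0=-\infty$. For simple $M,N$, the invariants of \cite{KKK,KKKO2} are
\[
 \br_{M,N}=\lead\hR_{M,N},\qquad \tL(M,N)=\pole\hR_{M,N},\qquad
 \mathfrak d(M,N)=\tL(M,N)+\tL(N,M)-(\beta,\gamma),
\]
the first up to sign. The map $\br_{M,N}$ has degree $2\tL(M,N)-(\beta,\gamma)$.

\section{Two realizations of $B(\infty)$}\label{sec-crys}

\subsection{Strings of modules}

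Fix a sequence $i_1,i_2,\dots$ in which every vertex occurs infinitely often. Bold letters $\ba,\bs,\bt$ denote finitely supported sequences of nonnegative integers, ordered lexicographically. Write $\ba!=\prod a_k!$, and let $1_\ba$ be the idempotent of the word $\cdots i_2^{a_2}i_1^{a_1}$.

For a nonzero module $K$, let $\str K$ be the largest $\ba$ with $1_\ba K\ne0$. If $K$ is simple, \eqref{max} shows that $\bs=\str K$ is the sequence of string parameters of $K$ in the crystal, and that $\dim1_\bs K=\bs!$. In particular a simple module is determined by its string. For general $K$ with $\str K=\bs$, the simple module with string $\bs$ occurs in $K$ exactly $\dim1_\bs K/\bs!$ times.

\subsection{Nilpotent varieties}

Let $\Pi$ be the preprojective algebra over $\C$ of the graph with $a_{ij}$ edges between $i$ and $j$. A $\Pi$-module is an $I$-graded space $u$ with maps $u_h\colon u_{s(h)}\to u_{t(h)}$, one for each arrow of the doubled quiver, such that
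\[
 \mu(u)_i:=\sum_{t(h)=i}\epsilon(h)\,u_hu_{\bar h}=0 .
\]
Here $\epsilon(\bar h)=-\epsilon(h)=\pm1$. A \emph{component} means an irreducible component of the variety of nilpotent $\Pi$-module structures on a graded space.

A \emph{flag of type $\ba$} is a chain $u=u^1\supset u^2\supset\cdots$ of graded subspaces, ending in $0$, with $u^k/u^{k+1}$ of dimension $a_k$ and concentrated at $i_k$. It is \emph{stable} if it consists of submodules. A nilpotent module has a \emph{top flag}, defined by
\begin{equation}\label{top}
 u^{k+1}_{i_k}=\sum_{t(h)=i_k}u_h\bigl(u^k_{s(h)}\bigr).
\end{equation}
Its type $\str u$ is the largest type of a stable flag, and it is the only stable flag of that type. This uniqueness persists after extending scalars to any commutative $\C$-algebra. Indeed, by induction on $k$, each step of such a flag contains the direct summand \eqref{top} and has the same rank. A surjection of modules maps each step of the top flag onto the corresponding step of the top flag.

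By \cite{KS} the components form the crystal $B(\infty)$, and the string of a component is $\str u$ for a general point $u$. By \cite[Theorem 7.4]{LV} so do the simple modules. Let $L(C)$ be the simple module with the same string as $C$. Kashiwara's involution acts on components by duality of $\Pi$-modules \cite{KS}, and on simple modules by the automorphism $\sigma$ that reverses words. For these statements with general polynomials $Q_{ij}$, see \cite{TW}.

Let $\hom(C,D)$ and $\ext^1(C,D)$ be the dimensions of $\Hom_\Pi(x,y)$ and $\Ext^1_\Pi(x,y)$ for general $(x,y)\in C\times D$. By \cite[Theorem 3.1]{AL}, the middle terms of the exact sequences
\[
 0\to x\to w\to y\to0,
\]
for $(x,y)\in C\times D$ with $\dim\Ext^1_\Pi(y,x)$ minimal, are dense in a component. It is denoted $D*C$.

\section{Understanding the R-matrix under restriction}\label{sec-R}

Throughout this section $N$ is simple and $M$ is arbitrary. In the first two subsections we fix $i$ and put $t=\varepsilon_i(N)$.

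\subsection{Corners detect homomorphisms}

\begin{lem}\label{sub}
If $b<t$, then $e_iU\ne0$ for every nonzero submodule or quotient $U$ of $e_i^bN$.
\end{lem}

\begin{proof}
Let $U$ be a submodule. The nonzero $R(b\alpha_i)$-module $\Hom(U,e_i^bN)$ contains $L(i^b)$. Hence there is a nonzero map $U\circ L(i^b)\to N$, which is onto. The shuffle formula for characters gives $t\le\varepsilon_i(U)+b$. The statement for quotients follows because $N$ is self-dual.
\end{proof}

\begin{lem}[Corner Lemma]\label{corner}
Let $f\colon M\circ N\to N\circ M$ be nonzero. Put $K=\im f$ and $m=\varepsilon_i(K)$. Then $m\geq t$, $f^{(a)}=0$ for $a>m-t$, and $\im f^{(m-t)}\cong\Delta_mK$.
\end{lem}

\begin{proof}
The restriction of $K$ contains a nonzero quotient of $M\boxtimes N$, so $m\geq t$. The second assertion is clear. For the third, we show that $\Delta_{m-t}M\star\Delta_tN$ maps onto $\Delta_mK$, and that $\Delta_mK$ embeds in $\Delta_tN\star\Delta_{m-t}M$. We forget the action on the last $m$ strands. Every subquotient $K'$ of $e_i^mK$ then satisfies $e_iK'=0$.

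Suppose the first map has a nonzero cokernel $K'$. The lowest step of the Mackey filtration that maps nontrivially to $K'$ gives a nonzero map
\[
 e_i^{m-b}M\circ e_i^bN\to K'\qquad\text{with } b<t .
\]
By adjunction, the restriction of $K'$ to its rightmost strands contains a nonzero quotient of $e_i^bN$. Lemma~\ref{sub} gives $e_iK'\neq0$, a contradiction.

Suppose the second map has a nonzero kernel $K'$. The lowest step of the Mackey filtration that contains $K'$ gives a nonzero map
\[
 K'\to e_i^bN\circ e_i^{m-b}M\qquad\text{with } b<t .
\]
The target is coinduced from $e_i^{m-b}M\boxtimes e_i^bN$. So the restriction of $K'$ to its rightmost strands maps onto a nonzero submodule of $e_i^bN$. Lemma~\ref{sub} again gives a contradiction.
\end{proof}

\subsection{The corners of the R-matrix}

Let $\bar\gamma$ be the weight of the module $\overline N$ of \eqref{max}, and put $c=t+(\alpha_i,\bar\gamma)$. On $e_i^aM$ define
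\[
 P_a=\prod_p(z+x_p)^{-c},
\]
where $p$ runs over the $a$ strands that were removed. This operator commutes with the action on the remaining strands and with $R(a\alpha_i)$. Hence
\[
 g_a=\hR_{e_i^aM,\,e_i^tN}\,(P_a\circ1)
\]
commutes with $R(a\alpha_i)\otimes R(t\alpha_i)$. Let $\Ind g_a$ be obtained by inducing to $R((a+t)\alpha_i)$.

\begin{prop}\label{block}
We have $\hR_{M,N}^{(a)}=J\cdot\Ind g_a$, where $J$ is an isomorphism defined over $\Bbbk[z]$.
\end{prop}

\begin{proof}
Take $u\in\Delta_aM_z$ and $v\in\Delta_tN$. Divide the strands of $u$ into groups $M',M''$, where $M''$ consists of the last $a$ strands. Divide those of $v$ into $N',N''$, where $N''$ consists of the last $t$ strands. For adjacent groups $A,B$, in this order, let $\psi_{AB}$, $\varphi_{AB}$ and $\hp_{AB}$ be the products of crossings that exchange them. On generators, $\hp_{AB}$ and $\psi_{AB}$ differ by terms indexed by strictly smaller shuffles of $A$ and $B$.

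The source of the corner is generated by the vectors $\psi_{M''N'}(u\otimes v)$. A smaller shuffle places the last strand of $N'$ among the last $a+t$ positions, which all have colour $i$. Since $e_i\overline N=0$, such terms vanish. Thus
\[
 \psi_{M''N'}(u\otimes v)=\hp_{M''N'}(u\otimes v).
\]
The target of the corner is generated by the classes of $\psi_{N''M'}(v\otimes u)$. Here smaller shuffles lie in lower steps of the Mackey filtration. So this class is also the class of $\hp_{N''M'}(v\otimes u)$.

The exchange of the two blocks factors as
\[
 N'N''M'M''\ \to\ N'M'N''M''\ \to\ M'N'M''N''\ \to\ M'M''N'N''.
\]
Therefore
\[
 \hR_{M,N}\bigl(\hp_{M''N'}(u\otimes v)\bigr)
 =\bigl(\hp_{M''N'}\hp_{N'M''}\bigr)\,\hp_{N'M'}\,\hp_{N''M''}\;\hp_{N''M'}(v\otimes u).
\]
Use \eqref{square} on the factor in parentheses, and slide the resulting dots down to $v\otimes u$. The expression is symmetric in the dots of $N'$ of each colour, and $\overline N$ is simple, so these dots may be set to zero. Up to a nonzero constant we obtain $\prod_{p\in M''}(z+x_p)^{-(\alpha_i,\bar\gamma)}$.

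In the same way, since $L(i^t)$ is simple, $\hp_{N''M''}$ may be replaced by $\varphi_{N''M''}$ at the cost of the factor $\pm\prod_{p\in M''}(z+x_p)^{-t}$. These two factors multiply to $P_a$, up to a constant. The operator $\hp_{N'M'}$ gives $\hR_{e_i^aM,e_i^tN}$. Finally, $\varphi_{N''M''}$ defines the map $J$ on the last $a+t$ strands. It is invertible over $\Bbbk[z]$ because $\varphi_r^2=1$ on equal colours.
\end{proof}

\subsection{Iteration}

Let $\bt=\str N$, and define $S_\ba(z)$ on $1_\ba M$ by \eqref{ck} and \eqref{S}.

\begin{prop}\label{iter}
Let $T$ be a nonzero homogeneous element of $\End(M)[z^{\pm1}]$. Put $F=\hR_{M,N}(T\circ1)$ and $K=\im(\lead F)$. Let $T_\ba$ be the operator $S_\ba(z)T$ on $1_\ba M$. Then
\[
 \pole F=\max_\ba\,\pole T_\ba .
\]
There is a largest maximizer $\ba$, and it satisfies
\[
 \str K=\ba+\bt,\qquad \dim1_{\ba+\bt}K=\frac{(\ba+\bt)!}{\ba!}\,\rk(\lead T_\ba).
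\]
\end{prop}

\begin{proof}
We use induction on the last index $k$ with $t_k\ne0$, for all sequences $i_1,i_2,\dots$ at once. If $\bt=0$, then $F=T$ and all $S_\ba=1$, and the assertions restate the definitions.

Otherwise take $i=i_1$, so that $t=t_1$ and $c=c_1$. Put
\[
 F_a=\hR_{e_i^aM,\overline N}\,(P_aT\circ1).
\]
By \eqref{max}, $e_i^tN$ is a direct sum of $t!$ copies of $\overline N$. Forget the action on the last $a+t$ strands. Proposition~\ref{block} then shows that, up to an isomorphism over $\Bbbk[z]$, the corner $F^{(a)}$ is a direct sum of $(a+t)!/a!$ copies of $F_a$.

The corners of a map that is regular at $z=0$ are regular, and taking corners commutes with setting $z=0$. Hence $\pole F_a\le\pole F$, with equality exactly when $(\lead F)^{(a)}\ne0$. By the Corner Lemma, the largest $a$ for which equality holds is $\varepsilon_i(K)-t$. For this $a$, the module $e_i^{a+t}K$ is a direct sum of $(a+t)!/a!$ copies of $\im(\lead F_a)$.

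Now apply the inductive hypothesis to the nonzero maps $F_a$, with the sequence $i_2,i_3,\dots$. The string of $\overline N$ along this sequence is $(t_2,t_3,\dots)$, and its forms \eqref{ck} are $c_2,c_3,\dots$. All the assertions follow.
\end{proof}

\section{Understanding the linear components}\label{sec-lin}

Let $\Omega$ be an acyclic orientation. Number the vertices $j_1,\dots,j_n$ so that every arrow goes from a later vertex to an earlier one. The space $E_\beta$ of representations of $\Omega$ of dimension vector $\beta$ is a component, on which the opposite arrows act by zero.

\subsection{The structure of the simple module}

The module
\[
 V=L(j_1^{\beta_{j_1}})\circ\cdots\circ L(j_n^{\beta_{j_n}})
\]
is generated by its word space for $\mathbf o=j_1^{\beta_{j_1}}\cdots j_n^{\beta_{j_n}}$. This word space is the tensor product $H$ of the coinvariant algebras, and it is simple over $R'=\bigotimes_jR(\beta_j\alpha_j)$. So $V$ has a simple head, which we call $L_\beta$.

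Let $\mathcal F_\ba$ be the variety of flags of type $\ba$ in a graded space of dimension $\beta$, and let $\mathcal G_k$ be its tautological subquotient bundles. It is a product of partial flag varieties. Identify the dots in the block $i_k^{a_k}$ with the Chern roots of $\mathcal G_k$. Then $H$ is a free $H^*(\mathcal F_\ba;\Bbbk)$-module of rank $\ba!$.

Let $\mathcal N_\ba$ be the quotient of the trivial bundle $E_\beta$ on $\mathcal F_\ba$ by the subbundle of representations that preserve the flag. Let $\mathsf e_\ba$ be its Euler class.

\begin{prop}\label{structure}
As a module over the dots, $1_\ba L_\beta$ is isomorphic to the ideal $\mathsf e_\ba H$.
\end{prop}

\begin{proof}
There is one shuffle $w$ that takes $\mathbf o$ to the word of $\ba$, and it crosses only strands of distinct colours. Hence $1_\ba V=\psi_wH$, and dots slide freely through $\psi_w$.

A vector $v\in1_\ba V$ lies in the maximal submodule exactly when $1_{\mathbf o}R(\beta)v=0$. By the basis theorem, $1_{\mathbf o}R(\beta)1_\ba=R'\psi_{w^{-1}}1_\ba$. So $1_\ba L_\beta$ is isomorphic to the image of $\psi_{w^{-1}}\psi_w$ on $H$, where we use mutually reversed reduced expressions.

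This operator is the product of the polynomials $Q_{ij}$ over the pairs of strands crossed by $w$. Up to a nonzero scalar, it has one factor $x_p-x_q$ for each pair of positions $p<q$ in the word of $\ba$ and each arrow of $\Omega$ from the colour at $p$ to the colour at $q$. Up to sign, these are the Chern roots of $\mathcal N_\ba$.
\end{proof}

\subsection{A filtered complex}

For $\Pi$-modules $u,v$ consider the complex $\mathsf C^\bullet(u,v)$,
\[
 \bigoplus_i\Hom(u_i,v_i)\xrightarrow{d^0}\bigoplus_h\Hom(u_{s(h)},v_{t(h)})\xrightarrow{d^1}\bigoplus_i\Hom(u_i,v_i),
\]
with
\[
 (d^0g)_h=v_hg-gu_h,\qquad (d^1\eta)_i=\sum_{t(h)=i}\epsilon(h)(v_h\eta_{\bar h}+\eta_hu_{\bar h}).
\]
Its cohomology in degrees $0$ and $1$ is $\Hom_\Pi(u,v)$ and $\Ext^1_\Pi(u,v)$. The trace pairing identifies its dual with $\mathsf C^{2-\bullet}(v,u)$. In particular
\begin{equation}\label{CB}
 \dim\Hom_\Pi(u,v)-\dim\Ext^1_\Pi(u,v)+\dim\Hom_\Pi(v,u)=(\dim u,\dim v);
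\end{equation}
see \cite[Lemma 1]{CB2}.

Suppose that $u$ and $v$ carry stable flags. Let $\mathsf K^0$ and $\mathsf K^1$ consist of the maps that send $u^k$ to $v^k$ for all $k$. Let $\mathsf K^2$ consist of the maps that send $u^k$ to $v^{k+1}$. Since there are no loops, the elements of $\mathsf K^1$ also send $u^k$ to $v^{k+1}$. It follows that $\mathsf K^\bullet(u,v)$ is a subcomplex, and that its annihilator is $\mathsf K^{2-\bullet}(v,u)$. Writing $\mathsf Q=\mathsf C/\mathsf K$, we have
\begin{equation}\label{dual}
 \mathsf Q^\bullet(v,u)\cong\mathsf K^{2-\bullet}(u,v)^* .
\end{equation}

\begin{lem}\label{H2}
Suppose that $v$ carries its top flag. Then $d^0$ is injective on $\mathsf Q^0(v,u)$, and $d^1\colon\mathsf K^1(u,v)\to\mathsf K^2(u,v)$ is surjective.
\end{lem}

\begin{proof}
The two claims are equivalent by \eqref{dual}. Let $g\in\mathsf C^0(v,u)$ satisfy $d^0g\in\mathsf K^1$. Assume inductively that $g(v^k)\subset u^k$. Away from the vertex $i_k$ this already gives $g(v^{k+1})\subset u^{k+1}$. At $i_k$, use \eqref{top} and the identity $gv_h=u_hg-(d^0g)_h$. Both terms on the right send $v^k$ to $u^{k+1}$. Thus $g\in\mathsf K^0$.
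\end{proof}

\subsection{The operator $S_\ba$ as a Chern polynomial}

Let $D$ be any component, of dimension vector $\gamma$ and string $\bt$. Put $n_0=\hom(E_\beta,D)$. Choose a general triple $(x,y,\eta)$, with $x\in E_\beta$, $y\in D$ and $\eta\in\mathsf C^1(y,x)$ a cocycle. Let $w$ be the resulting extension. Then $\bs=\str w$ is the string of $D*E_\beta$.

Give $y$ its top flag. The top flag of $w$ maps onto it, and so cuts out on $x$ a stable flag of type
\[
 \ba^\circ=\bs-\bt .
\]

For any $\ba$ of weight $\beta$, let $\iota\colon X_\ba\hookrightarrow\mathcal F_\ba$ be the scheme of $x$-stable flags. It is the zero scheme of the section $x$ of $\mathcal N_\ba$. The sections in $E_\beta$ generate this bundle, and $x$ is general. So $X_\ba$ is empty or smooth of the expected dimension, and $\iota_*1=\mathsf e_\ba$. We work with integral cohomology until the end of the section.

\begin{prop}\label{euler}
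The class $z^{n_0}S_\ba(z)\,\mathsf e_\ba\in H^*(\mathcal F_\ba)[z^{\pm1}]$ is regular at $z=0$. Its value there is zero if $\ba>\ba^\circ$, and is the class of a point if $\ba=\ba^\circ$.
\end{prop}

\begin{proof}
\emph{Step 1: a vector bundle.} As the flag of $x$ varies, the spaces $\mathsf Q^j=\mathsf Q^j(y,x)$ form a complex of vector bundles on $X_\ba$. We compute its class from \eqref{dual}. The bundle $\Hom(\mathcal G_k,y^l/y^{l+1})$ occurs as a graded piece
\begin{itemize}
\item once in $\mathsf K^0(x,y)$, if $k\le l$ and $i_k=i_l$;
\item $a_{i_ki_l}$ times in $\mathsf K^1(x,y)$, if $k<l$ and $i_k\ne i_l$;
\item once in $\mathsf K^2(x,y)$, if $k<l$ and $i_k=i_l$.
\end{itemize}
Therefore
\[
 [\mathsf Q^0]-[\mathsf Q^1]+[\mathsf Q^2]=\sum_kc_k[\mathcal G_k].
\]
By Lemma~\ref{H2}, $\mathsf Q^0$ is a subbundle of $\mathsf Q^1$. Choose a complement $P$ to the image of $d^1$ in $\mathsf C^2(y,x)$. It is dual to $\Hom_\Pi(x,y)$, so it has dimension $n_0$. The map $(\mathsf Q^1/\mathsf Q^0)\oplus P\to\mathsf Q^2$ is surjective on every fibre. Its kernel $\mathcal E$ is thus a vector bundle, of class $n_0-\sum_kc_k[\mathcal G_k]$. It follows that
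\[
 z^{n_0}S_\ba(z)\,\mathsf e_\ba=\iota_*\Bigl(\sum_{j=0}^{\rk\mathcal E}c_j(\mathcal E)\,z^{\rk\mathcal E-j}\Bigr).
\]
This is regular at $z=0$, with value $\iota_*c_{\mathrm{top}}(\mathcal E)$.

\emph{Step 2: a section.} The pair $(\eta,0)$ is a section of $\mathcal E$. It vanishes at a flag exactly when $\eta\in\mathsf K^1+d^0\mathsf C^0$. Adding a coboundary to $\eta$ amounts to changing the linear splitting of $w\to y$. So the condition says that the flags of $x$ and $y$ are induced by a stable flag of $w$, necessarily of type $\ba+\bt$. The same description holds for points with values in any commutative $\C$-algebra.

If $\ba>\ba^\circ$, then $w$ has no such flag, and $c_{\mathrm{top}}(\mathcal E)=0$. If $\ba=\ba^\circ$, then the top flag is the only one, over any $\C$-algebra. The zero scheme of the section is then one reduced point, which implies $\rk\mathcal E\geq\dim X_\ba$. It remains to prove the opposite inequality for $\ba=\ba^\circ$.

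\emph{Step 3: a dimension count.} Write $\kappa(u,v)=\dim\mathsf K^1(u,v)-\dim\mathsf K^2(u,v)$. Keep $x$ and the flag of $y$ fixed. The module structures $y'$ that preserve this flag are the zeros of $\mu\colon\mathsf K^1(y,y)\to\mathsf K^2(y,y)$. Near $y$ they form a variety of dimension at least $\kappa(y,y)$.

Since the triple is general, all nearby $y'$ lie in $D$ and satisfy $\dim\Hom_\Pi(x,y')=n_0$. Over them the cocycles $\eta'\in\mathsf C^1(y',x)$ form a vector bundle, of rank $\dim\mathsf C^0(y,x)+n_0-(\beta,\gamma)$. Let $W$ be a small neighbourhood of $(y,\eta)$ in its total space. Then
\begin{equation}\label{lower}
 \dim W\ \geq\ \kappa(y,y)+\dim\mathsf C^0(y,x)+n_0-(\beta,\gamma).
\end{equation}

On $W$ the modules $y'$ have string $\bt$ and the extensions $w'$ have string $\bs$. Taking the top flag of $w'$ is therefore a morphism. Its target is the variety of flags in $x\oplus y$ that induce a point of $X_\ba$ on $x$ and the fixed flag on $y$. This variety has dimension $\dim X_\ba+\dim\mathsf Q^0(y,x)$.

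Give $w$ its top flag. The fibre through $(y,\eta)$ lies in the zero set of
\[
 \mu\colon\ w+\mathsf K^1(y,w)\longrightarrow\mathsf K^2(y,w),
\]
where maps out of $y$ are viewed as maps out of $w$ that vanish on $x$. The differential at $w$ is $d^1$, which is surjective by Lemma~\ref{H2}. So the fibre has dimension at most $\kappa(y,w)=\kappa(y,x)+\kappa(y,y)$. Hence
\begin{equation}\label{upper}
 \dim W\ \le\ \dim X_\ba+\dim\mathsf Q^0(y,x)+\kappa(y,x)+\kappa(y,y).
\end{equation}
Let $\chi$ denote the Euler characteristic of a complex. Combining \eqref{lower} and \eqref{upper} gives
\[
 \dim X_\ba\ \geq\ n_0-(\beta,\gamma)+\chi\,\mathsf K^\bullet(y,x)\ =\ n_0-\chi\,\mathsf Q^\bullet(y,x)\ =\ \rk\mathcal E .
\]
Thus the section has a single transverse zero, and $c_{\mathrm{top}}(\mathcal E)$ is the class of a point.
\end{proof}

\begin{cor}\label{label}
$L_\beta\cong L(E_\beta)$.
\end{cor}

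\begin{proof}
Take $\gamma=0$ in Proposition~\ref{euler}. By Proposition~\ref{structure}, the string of $L_\beta$ is the string of a general point of $E_\beta$.
\end{proof}

\section{Degrees and composition factors}\label{sec-main}

\subsection{Main theorems}

\begin{thm}\label{A}
Let $M$ and $N$ be any simple modules. Let $\bt=\str N$, and let $S_\ba(z)$ be the operator \eqref{S} on $1_\ba M$.
\begin{enumerate}
\item We have $\tL(M,N)=\max_\ba\pole S_\ba(z)$.
\item There is a largest maximizer $\ba$, and $\ba+\bt$ is the largest string of a composition factor of $\im\br_{M,N}$. This factor has multiplicity $\rk(\lead S_\ba)/\ba!$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $T=1$ in Proposition~\ref{iter}, and use the description of multiplicities in Section~\ref{sec-crys}.
\end{proof}

\begin{thm}\label{B}
Let $C$ and $D$ be components, at least one of them linear. Then
\[
 \tL(L(C),L(D))=\hom(C,D),\qquad \mathfrak d(L(C),L(D))=\ext^1(C,D),
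\]
and $L(D*C)$ is a composition factor of $\im\br_{L(C),L(D)}$ with multiplicity one. In particular it is a subquotient of $L(C)\circ L(D)$.
\end{thm}

\begin{proof}
Suppose first that $C=E_\beta$, so that $L(C)=L_\beta$ by Corollary~\ref{label}. By Proposition~\ref{structure}, the pole order of $S_\ba(z)$ on $1_\ba L_\beta$ is that of the class $S_\ba(z)\mathsf e_\ba$ with coefficients in $\Bbbk$. By Proposition~\ref{euler}, this order is always at most $\hom(C,D)$. It is smaller for $\ba>\ba^\circ$. It equals $\hom(C,D)$ for $\ba=\ba^\circ$, since the class of a point is nonzero in every characteristic.

For $\ba=\ba^\circ$, the image of the leading coefficient is the ideal of $H$ generated by the class of a point of $\mathcal F_\ba$. This ideal has dimension $\ba!$. Since $\ba^\circ+\bt$ is the string of $D*C$, Theorem~\ref{A} gives the formula for $\tL$ and the multiplicity.

Now suppose that $D$ is linear. Twisting by $\sigma$ reverses convolution products and takes $\br_{M,N}$ to a multiple of $\br_{\sigma N,\sigma M}$. Duality of $\Pi$-modules reverses homomorphisms and extensions, and takes a linear component to a linear component for the opposite orientation. These two operations correspond under $C\mapsto L(C)$, so this case follows from the first.

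The formula for $\mathfrak d$ follows from the two cases together with \eqref{CB}.
\end{proof}

\subsection{Consequences}

The next statement extends the criterion of the Jump Lemma of \cite{LV} from $L(i)$ to all the modules $L_\beta$.

\begin{cor}
For any component $D$, the map $\br\colon L_\beta\circ L(D)\to L(D)\circ L_\beta$ is an isomorphism if and only if $\ext^1(E_\beta,D)=0$. Neither this condition nor the degree of $\br$ depends on $\Bbbk$.
\end{cor}

\begin{proof}
By \eqref{square}, the composite of the two maps $\hR$ is a nonzero multiple of $z^{-(\beta,\gamma)}$. After the poles are cleared, it is a nonzero multiple of $z^{\mathfrak d}$. Both leading coefficients are nonzero. So one of them is invertible exactly when $\mathfrak d=0$. Now apply Theorem~\ref{B}.
\end{proof}

\begin{cor}
Let $\hom_\Omega$ and $\ext_\Omega$ denote the generic dimensions of Hom and $\Ext^1$ for representations of $\Omega$. For all dimension vectors $\beta,\gamma$,
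\[
 \tL(L_\beta,L_\gamma)=\hom_\Omega(\beta,\gamma),\qquad
 \mathfrak d(L_\beta,L_\gamma)=\ext_\Omega(\beta,\gamma)+\ext_\Omega(\gamma,\beta).
\]
These numbers are therefore computed by Schofield's algorithm \cite{Sch}.
\end{cor}

\begin{proof}
Representations of $\Omega$ form a full subcategory of $\Pi$-modules, and $(\beta,\gamma)$ is the symmetrized Euler form of $\Omega$.
\end{proof}

\begin{example}
For $D=E_{\alpha_i}$ and $M=L(C)$, Theorem~\ref{B} gives $\tL(M,L(i))=\varepsilon_i(M)$ and $\tL(L(i),M)=\varepsilon_i^\vee(M)$. So $\mathfrak d(M,L(i))$ is the jump \eqref{jump}.
\end{example}

\begin{example}
Let $I=\{i,j\}$ with $a_{ij}=m\geq1$. Let $M=N$ be the one-dimensional module with word $ji$, and use the sequence $i,j,i,j,\dots$. Then $\bt=(1,1)$, $c_1=1-m$ and $c_2=1$. The possible pole orders of $S_\ba$ are $2-m$, $1-m$ and $0$. Hence $\tL(M,M)=\max(2-m,0)$.

For $m\le2$ the distinguished factor has string $(2,2)$. For $m\geq3$ it has string $(1,1,1,1)$, and $\mathfrak d(M,M)=2m-4>0$.
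\end{example}

\begin{rem}
The bundle $\mathcal E$ and its section can be constructed in the same way when $x$ is a general point of any component $C$. What is missing in that generality is a substitute for Proposition~\ref{structure}. One would need to relate $1_\ba L(C)$ to the cohomology of the scheme of stable flags, which may now be singular, closely enough to see that $c_{\mathrm{top}}(\mathcal E)$ acts nontrivially. We do not know how to do this.
\end{rem}

\end{document}
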